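\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{An elementary proof of Hariya's unified hypercontractivity of the Ornstein-Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gd}{\gamma_{d}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\maketitle

\begin{abstract}
Hariya found a family of inequalities for the Ornstein-Uhlenbeck semigroup
$\{Q_{t}\}_{t\ge 0}$ that contains both Nelson's hypercontractivity and its
exponential variant. We give a short proof of his theorem, in full generality,
in which the time $t$ stays fixed. One explicit operation makes a function
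flatter while keeping the right-hand side of the inequality and not decreasing
the left-hand side. Its iterates tend to a constant, for which equality holds.
The argument rests on Jensen's inequality and on tangent lines of convex
functions. It also yields the reverse inequality.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\gd$ be the standard Gaussian measure on $\R^{d}$, $d\ge 1$, and write
$\|\cdot\|_{p}$ for the norm of $L^{p}(\gd)$. The Ornstein-Uhlenbeck semigroup
is given, on nonnegative or integrable functions $f$, by
\begin{align}\label{e:mehler}
 (Q_{t}f)(x)=\int_{\R^{d}}f\left(e^{-t}x+\sqrt{1-e^{-2t}}\,y\right)\gd(dy),
 \quad t\ge 0,\ x\in\R^{d}.
\end{align}
Nelson \cite{nel} proved that, for $p>1$,
\begin{align}\label{e:hc}
 \|Q_{t}f\|_{e^{2t}(p-1)+1}\le\|f\|_{p},
\end{align}
and Gross \cite{gro} showed this to be equivalent to the Gaussian logarithmic
Sobolev inequality. Another equivalent form is the exponential variant
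\begin{align}\label{e:ehc}
 \|\exp(Q_{t}f)\|_{e^{2t}}\le\|e^{f}\|_{1}.
\end{align}
Both are obtained from the following theorem \cite[Theorem~1.1]{har1}, with
$c(x)=x^{p-1}$ and $c(x)=e^{x}$, respectively.

\begin{thm}[Hariya]\label{t:main}
Suppose that $c:(0,\infty)\to(0,\infty)$ is a $C^{1}$-function such that
\begin{align}\label{e:C}\tag{C}
 c'>0\quad\text{and}\quad c/c'\text{ is concave on }(0,\infty).
\end{align}
Put
\begin{align}\label{e:u}
 u(t,x)=\int_{0}^{x}c(y)^{e^{2t}}\,dy,\quad t\ge 0,\ x\ge 0,
\end{align}
and let $v(t,\cdot)$ be the inverse of $u(t,\cdot)$. If
$f:\R^{d}\to[0,\infty)$ is measurable and $u(0,f)\in L^{1}(\gd)$, then
\begin{align}\label{e:main}
 v\left(t,\|u(t,Q_{t}f)\|_{1}\right)\le v\left(0,\|u(0,f)\|_{1}\right)
 \quad\text{for all }t\ge 0.
\end{align}
\end{thm}

The earlier proofs known to us all differentiate along a flow. The one in
\cite{har1} applies It\^o's formula and the Clark-Ocone formula in two time
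parameters, checks the concavity of an auxiliary function, and ends with a
smoothing argument. The journal version \cite{har2} connects the theorem with
the $\Phi$-entropy inequalities. On that route one differentiates
\eqref{e:main} in $t$, as Gross did, and needs a $\Phi$-entropy inequality at
each time. Ivanisvili and Kalantzopoulos \cite{ik} extend \eqref{e:main} to
complex times by means of a monotone quantity composed of four heat flows;
they recover it for polynomials, under additional smoothness and growth
assumptions. For \eqref{e:hc} itself, a short monotonicity proof is given by
Aoki et al.\ \cite{abb}.

In this paper we prove Theorem~\ref{t:main} using the single operator $Q_{t}$.
We measure how far a function $g$ is from being constant by the Lipschitz
constant of $\log c(g)$. By \eqref{e:C} and Jensen's inequality, $Q_{t}$
shrinks this quantity by the factor $e^{-t}$. Now lower the exponent $e^{2t}$
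in \eqref{e:u} to some $r<e^{2t}$, and replace $g$ by the function $g^{*}$
defined, up to a truncation, by
\begin{align}\label{e:idea}
 c(g^{*})=\lambda\,Q_{t}\left[c(Q_{t}g)^{r}\right].
\end{align}
The constant $\lambda$ is chosen to keep the right-hand side of
\eqref{e:main} fixed, and then the left-hand side cannot decrease. Since
\eqref{e:idea} involves $Q_{t}$ twice and the power $r$ once, the Lipschitz
constant shrinks by the factor $re^{-2t}<1$. Repeating the step leads to a
constant function, for which there is nothing to prove. We need no stochastic
calculus, no generator, no differentiation in time, no logarithmic Sobolev or
$\Phi$-entropy inequality, and no mollification.

Two ideas here come from earlier work. For power functions $c$, the map
\eqref{e:idea} is Boyd's power method for operator norms \cite{boy}; Gautier,
Hein and Tudisco \cite{ght} study it through the Birkhoff-Hopf contraction
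ratio, with an application to logarithmic Sobolev constants of Markov chains.
The idea of deducing a sharp inequality from a contraction of Lipschitz
constants in an Euler-Lagrange equation is taken from the work of Caputo,
M\"unch and Salez \cite{cms} and of Caputo and Salez \cite{cs} on entropy
contraction, which builds on M\"unch \cite{mun}. These are the arguments
closest to ours, and Theorems~1 and~2 of \cite{cs}, applied to $Q_{t}$,
already give \eqref{e:ehc}. What we add is the contraction for every $c$
satisfying \eqref{e:C}, together with a truncated iteration that requires
neither homogeneity nor the existence of an optimizer.

The paper is arranged as follows. Section~\ref{s:pre} contains the contraction
lemma, Section~\ref{s:proof} the proof of Theorem~\ref{t:main}, and
Section~\ref{s:rev} the changes of sign that give the reverse inequality.

Throughout, measurable means Borel measurable, integrals against $\gd$ are over
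$\R^{d}$, and
\begin{align*}
 \Lip(g)=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|}\in[0,\infty].
\end{align*}

\section{Preliminaries}\label{s:pre}

Fix $t>0$ and write $Q=Q_{t}$. We use three elementary consequences of
\eqref{e:mehler}, for bounded measurable functions $g$ and $h$.
\begin{itemize}
\item[(Q1)] $\int h\,Qg\,d\gd=\int g\,Qh\,d\gd$. Indeed, if $X,Y$ are
independent with law $\gd$, the pair $(X,e^{-t}X+\sqrt{1-e^{-2t}}\,Y)$ is
exchangeable.
\item[(Q2)] $Qg$ is of class $C^{1}$ with bounded gradient, as one sees by
differentiating the Gaussian kernel.
\item[(Q3)] If $g$ is Lipschitz, so that $\nabla g$ exists a.e.\ and is
bounded, then $\nabla Qg=e^{-t}Q(\nabla g)$ by differentiation under the
integral sign.
\end{itemize}
The concavity assumption in \eqref{e:C} enters only through the next lemma.

\begin{lem}\label{l:lip}
Let $c$ be as in Theorem~\ref{t:main}, and let $g$ be a measurable function
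with values in a compact interval $I\subset(0,\infty)$. Then
$\Lip(\log c(Qg))$ is finite, and
\begin{align}\label{e:lip}
 \Lip\left(\log c(Qg)\right)\le e^{-t}\Lip\left(\log c(g)\right).
\end{align}
\end{lem}

\begin{proof}
Put $k=c/c'$. As $(\log c)'=1/k$ is continuous and positive, $\log c$ is
bi-Lipschitz on $I$, and the finiteness follows from (Q2). For \eqref{e:lip}
we may assume that $A:=\Lip(\log c(g))<\infty$. Then $g$ is Lipschitz and
$|\nabla g|\le A\,k(g)$ a.e. By (Q3) and Jensen's inequality for the concave
function $k$,
\begin{align*}
 |\nabla Qg|\le e^{-t}Q|\nabla g|\le e^{-t}A\,Q[k(g)]\le e^{-t}A\,k(Qg).
\end{align*}
This says that $|\nabla\log c(Qg)|\le e^{-t}A$.
\end{proof}

The function $c(x)=x$ satisfies \eqref{e:C}, so for the same $g$ we also have
\begin{align}\label{e:log}
 \Lip(\log Qg)\le e^{-t}\Lip(\log g).
\end{align}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

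For $t=0$ the two sides of \eqref{e:main} coincide, so we keep $t>0$ fixed and
$Q=Q_{t}$. For $0<r<e^{2t}$, define
\begin{align*}
 F(x)=\int_{0}^{x}c(y)^{r}\,dy,\qquad G(x)=\int_{0}^{x}c(y)\,dy=u(0,x).
\end{align*}
Both functions are strictly increasing and convex. The theorem is a limiting
case of the following statement.

\begin{prop}\label{p:sub}
Let $0<r<e^{2t}$ and $0<a<b<\infty$. Let $f:\R^{d}\to[a,b]$ be measurable, and
define $m\in[a,b]$ by $G(m)=\int G(f)\,d\gd$. Then
\begin{align}\label{e:sub}
 \int F(Qf)\,d\gd\le F(m).
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As $r\uparrow e^{2t}$, we have $F\to u(t,\cdot)$ uniformly on $[0,b]$, because
$c$ is bounded on $(0,b]$. Hence \eqref{e:sub} gives
\begin{align}\label{e:crit}
 \int u(t,Qf)\,d\gd\le u\left(t,G^{-1}\left(\int G(f)\,d\gd\right)\right)
\end{align}
whenever $f$ takes values in a compact subinterval of $(0,\infty)$.

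For a general $f$, apply \eqref{e:crit} to $f_{n}=\min\{\max\{f,1/n\},n\}$.
Note that $G$ and $u(t,\cdot)$ extend to increasing homeomorphisms of
$[0,\infty]$. Since $f_{n}\to f$ and $G(f_{n})\le G(1)+G(f)$, the right-hand
sides converge by dominated convergence. Fatou's lemma gives
$Qf\le\liminf_{n}Qf_{n}$, and then
$\int u(t,Qf)\,d\gd\le\liminf_{n}\int u(t,Qf_{n})\,d\gd$. Thus \eqref{e:crit}
holds for $f$, and applying $v(t,\cdot)$ yields \eqref{e:main}.
\end{proof}

We now turn to Proposition~\ref{p:sub}. With $r,a,b,m$ as there, let
\begin{align*}
 \K=\left\{g:\R^{d}\to[a,b]\,;\ g\text{ is measurable and }
 \int G(g)\,d\gd=G(m)\right\}.
\end{align*}

\begin{lem}\label{l:step}
For each $g\in\K$ there is $g^{*}\in\K$ such that
\begin{itemize}
\item[\upshape(i)] $\int F(Qg^{*})\,d\gd\ge\int F(Qg)\,d\gd$;
\item[\upshape(ii)] $\Lip(\log c(g^{*}))$ is finite and at most
$re^{-2t}\Lip(\log c(g))$.
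\end{itemize}
\end{lem}

\begin{proof}
Put $h=Q[c(Qg)^{r}]$, which takes values in $[c(a)^{r},c(b)^{r}]$. For
$\lambda>0$, define $g^{*}:\R^{d}\to[a,b]$ by
\begin{align}\label{e:star}
 c(g^{*})=\min\left\{\max\{\lambda h,c(a)\},c(b)\right\}.
\end{align}
The integral $\int G(g^{*})\,d\gd$ is continuous in $\lambda$, and it equals
$G(a)$ for small $\lambda$ and $G(b)$ for large $\lambda$. We may therefore fix
$\lambda$ so that $g^{*}\in\K$.

(i) Where $\lambda h>c(g^{*})$ we have $g^{*}=b\ge g$, and where
$\lambda h<c(g^{*})$ we have $g^{*}=a\le g$. So
$\lambda h\,(g^{*}-g)\ge c(g^{*})(g^{*}-g)$ everywhere, and
\begin{equation}\label{e:chain}
\begin{aligned}
 \lambda\int\{F(Qg^{*})-F(Qg)\}\,d\gd
 &\ge\lambda\int c(Qg)^{r}\,Q(g^{*}-g)\,d\gd &&\text{($F$ is convex)}\\
 &=\int\lambda h\,(g^{*}-g)\,d\gd &&\text{(by (Q1))}\\
 &\ge\int c(g^{*})(g^{*}-g)\,d\gd\\
 &\ge\int\{G(g^{*})-G(g)\}\,d\gd=0 &&\text{($G$ is convex).}
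\end{aligned}
\end{equation}

(ii) The function $\log c(g^{*})$ is a truncation of $\log\lambda+\log h$, and
truncation does not increase Lipschitz constants. By \eqref{e:log} and then
\eqref{e:lip},
\begin{align*}
 \Lip(\log c(g^{*}))\le\Lip(\log h)\le re^{-t}\Lip(\log c(Qg))
 \le re^{-2t}\Lip(\log c(g)).
\end{align*}
The third expression is finite by Lemma~\ref{l:lip}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sub}]
Set $g_{0}=f\in\K$ and $g_{n+1}=g_{n}^{*}$. Since $re^{-2t}<1$, part (ii) of
Lemma~\ref{l:step} gives $\Lip(\log c(g_{n}))\to 0$. As $\log c$ is
bi-Lipschitz on $[a,b]$, also $\Lip(g_{n})\to 0$. Along a subsequence for which
$g_{n}(0)$ converges, $g_{n}$ therefore tends pointwise to a constant. This
constant is $m$, because $\int G(g_{n})\,d\gd=G(m)$ for all $n$. By part (i)
and bounded convergence along the subsequence,
\begin{align*}
 \int F(Qf)\,d\gd\le\int F(Qg_{n})\,d\gd\longrightarrow F(m),
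\end{align*}
which proves \eqref{e:sub}.
\end{proof}

\begin{rem}
The choice \eqref{e:star} arises by linearization. The derivative of the convex
functional $g\mapsto\int F(Qg)\,d\gd$ at $g$ is integration against $h$, and
the last two inequalities in \eqref{e:chain} show that $g^{*}$ maximizes this
linear functional over $\K$. The number $\lambda$ plays the role of a Lagrange
multiplier.
\end{rem}

\section{On the reverse hypercontractivity}\label{s:rev}

The same argument proves the reverse inequality of
\cite[Proposition~5.1]{har1}, which is stated there for $C^{1}$-functions $f$
with bounded derivatives.

\begin{prop}\label{p:rev}
Suppose that $c:(0,\infty)\to(0,\infty)$ is a bounded $C^{1}$-function such
that $c'<0$ and $c/c'$ is convex, and define $u$ and $v$ as in
Theorem~\ref{t:main}. If $f$ is measurable with values in a compact interval
$[a,b]\subset(0,\infty)$, then
\begin{align*}
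 v\left(t,\|u(t,Q_{t}f)\|_{1}\right)\ge v\left(0,\|u(0,f)\|_{1}\right)
 \quad\text{for all }t\ge 0.
\end{align*}
\end{prop}

\begin{proof}
We may assume $t>0$ and $a<b$. The function $k=-c/c'$ is positive and concave,
and $|(\log c)'|=1/k$, so the proof of Lemma~\ref{l:lip} applies with this $k$.
Exchange $c(a)$ and $c(b)$ in \eqref{e:star}. Then $\int G(g^{*})\,d\gd$ passes
continuously from $G(b)$ to $G(a)$ as $\lambda$ grows, so we can again arrange
that $g^{*}\in\K$, and Lemma~\ref{l:step}\,(ii) holds as before.

Now $\lambda h>c(g^{*})$ forces $g^{*}=a$, while $\lambda h<c(g^{*})$ forces
$g^{*}=b$. Moreover, $F$ and $G$ are increasing and concave. Hence all three
inequalities in \eqref{e:chain} are reversed, and the iteration gives
$\int F(Qf)\,d\gd\ge F(m)$. Letting $r\uparrow e^{2t}$ and applying
$v(t,\cdot)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abb} Y.~Aoki, J.~Bennett, N.~Bez, S.~Machihara, K.~Matsuura,
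S.~Shiraki, A supersolutions perspective on hypercontractivity, Ann.\ Mat.\
Pura Appl.\ {\bf 199} (2020); arXiv:1905.07911.

\bibitem{boy} D.W.~Boyd, The power method for $\ell^{p}$ norms, Linear Algebra
Appl.\ {\bf 9} (1974), 95--101.

\bibitem{cms} P.~Caputo, F.~M\"unch, J.~Salez, Entropy and curvature: beyond
the Peres-Tetali conjecture, arXiv:2401.17148 (2024).

\bibitem{cs} P.~Caputo, J.~Salez, Entropy factorization via curvature,
arXiv:2407.13457 (2024).

\bibitem{ght} A.~Gautier, M.~Hein, F.~Tudisco, Computing the norm of
nonnegative matrices and the log-Sobolev constant of Markov chains,
arXiv:2002.02447 (2020).

\bibitem{gro} L.~Gross, Logarithmic Sobolev inequalities, Amer.\ J.\ Math.\
{\bf 97} (1975), 1061--1083.

\bibitem{har1} Y.~Hariya, A unification of the hypercontractivity and its
exponential variant of the Ornstein-Uhlenbeck semigroup, arXiv:1707.03163
(2017).

\bibitem{har2} Y.~Hariya, A unification of hypercontractivities of the
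Ornstein-Uhlenbeck semigroup and its connection with $\Phi$-entropy
inequalities, J.\ Funct.\ Anal.\ {\bf 275} (2018), 2647--2683.

\bibitem{ik} P.~Ivanisvili, P.~Kalantzopoulos, $(P,Q)$ complex
hypercontractivity, arXiv:2407.18053 (2024).

\bibitem{mun} F.~M\"unch, Ollivier curvature, isoperimetry, concentration, and
log-Sobolev inequality, preprint (2023).

\bibitem{nel} E.~Nelson, The free Markoff field, J.\ Funct.\ Anal.\ {\bf 12}
(1973), 211--227.

\end{thebibliography}

\end{document}
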